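\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\tR}{\widetilde R}
\newcommand{\tP}{\widetilde P}

\title{Drift derivatives of diffusions in an orthant:\\ short proofs of the Dieker--Gao theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives short proofs of the two main results of Dieker and Gao (2014). The first identifies the drift derivative of a reflected path with the unique solution of an augmented Skorohod problem. We obtain it, together with the existence of the derivative, by reflecting a magnified copy of the path and passing to a monotone limit. The second is a basic adjoint relationship for a constrained diffusion and its derivative. We obtain it from It\^o's formula and a geometric series in last-zero times. The jump measures in this relationship are $\sigma$-finite, and we show that the word ``finite'' in the original statement cannot be retained.
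\end{abstract}

\section{Introduction}

Anyone who allocates service capacity in a congested network needs to know how the queues respond when a capacity is changed slightly. In heavy traffic the queues are modeled by a diffusion $Z$ reflected in the nonnegative orthant, and a change of capacity perturbs the drift. This leads to the study of $Z$ together with a matrix-valued process $A$ that records the derivatives of the reflected path with respect to the drift.

Dieker and Gao (2014), henceforth DG, prove two main results on this pair. The first (their Theorem~2 and Appendix~B) says that a reflected path and its left derivative form the unique solution of an augmented Skorohod problem. The second (their Theorem~3) says that the stationary distribution of $(Z,A)$ satisfies a basic adjoint relationship, with one jump term for each face of the orthant.

The argument in DG starts from the main theorem of Mandelbaum and Ramanan (2010), which supplies the existence of the derivative, its semicontinuity and a system of equations for it. This is combined with a comparison theorem of Kella and Whitt (1996), and a separate contraction argument shows that the augmented problem is well posed. Here we use none of these. Our inputs are the existence and uniqueness of the reflection map, Skorohod's one-dimensional formula and It\^o's formula. Four short lemmas do the rest.

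Two observations make this possible. Let $z$ be the reflection of a path $x$, let $\Phi$ be the regulator map, and lower $x$ by $\eps\chi$, where $\chi$ is nondecreasing. The first observation is that the difference quotient of the regulator is itself a regulator:
\begin{equation}\label{eq:idea}
\frac{\Phi(x-\eps\chi)-\Phi(x)}{\eps}=\Phi\Bigl(\frac z\eps-\chi\Bigr).
\end{equation}
The right-hand side is monotone in $\eps$, so it converges, and the conditions of the augmented problem pass to the limit. The second observation is that these conditions force a \emph{linear} equation, which is solved by a geometric series. The series gives uniqueness. It also shows that $A$ is a linear drift plus a sum of jumps, after which the adjoint relationship takes one application of It\^o's formula.

Two points in DG need correction. First, their Theorem~3 calls the jump measures finite, whereas their proof constructs $\sigma$-finite ones. No finite measures work, even for one-dimensional reflected Brownian motion (Example~\ref{ex:finite}). We therefore prove the theorem with $\sigma$-finite jump measures and an explicit bound on their first moments. Second, DG infer the decomposition into drift and jumps (their Corollary~3) from the behavior of $A$ while $Z$ is in the interior. This does not exclude a further continuous part carried by the boundary times. Lemma~\ref{lem:jumps} excludes it, using the standing assumption of DG that $Z$ spends no time on the boundary. Example~\ref{ex:sticky} shows that this assumption is needed.

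Several ingredients come from earlier work. Up to scaling, \eqref{eq:idea} is a known identity from the comparison theory of Kella and Whitt (1996); see also Kella and Ramasubramanian (2012). We reprove it, and our point is that it already yields the derivative. The linear equation is the fixed-point equation of DG, with each supremum evaluated at the last zero. Its series solution is a relative of the random walk representation that Banerjee and Brown (2020) give for derivatives in the initial state. The final step, taking expectations in It\^o's formula, is the method of Harrison and Williams (1987) and is also the final step in DG. Derivatives of reflection maps go back to Mandelbaum and Massey (1995) in one dimension. Mandelbaum and Ramanan (2010) allow perturbations that are not monotone, and Lipshutz and Ramanan (2018, 2019) treat polyhedral domains. Our argument relies on monotonicity and does not recover those more general results.

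Section~\ref{sec:one} illustrates the method in one dimension, and Section~\ref{sec:prelim} recalls the reflection map. Section~\ref{sec:main} states the two theorems, which are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. The appendix contains the two examples.

\subsection*{Notation}
We mostly keep the notation of DG. The space of real $J\times J$ matrices is $\M$, its nonnegative cone is $\M_+$, the identity matrix is $E$, and a prime denotes transposition. Subscripts select rows and superscripts select columns, so that $M_I^I$ is a principal submatrix for $I\subseteq\{1,\ldots,J\}$. Inequalities, monotonicity and the norms $\|\cdot\|_1$, $\|\cdot\|_2$ are entrywise. For $z\in\R^J_+$ we put $I(z)=\{i:z_i=0\}$. The vector $z|_{I^c}$ agrees with $z$ outside $I$ and vanishes on $I$. Paths are defined on $[0,\infty)$, and we write $\Delta h(t)=h(t)-h(t-)$ and $\int z\,dy=\sum_i\int_0^\infty z_i\,dy_i$.

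The sets $F_i$ and $F_i^a$ consist of the points $(z,a)\in\R_+^J\times\M_+$ with $z_i=0$ and with $a_i=0$, respectively. The class $C_b^2$ consists of the $C^2$ functions on $\R^J_+\times\M_+$ whose first and second derivatives are bounded.

\section{A guiding one-dimensional computation}\label{sec:one}

This section is only a guide, and nothing later depends on it. Let $J=1$, let $x$ be continuous with $x(0)\ge0$, and set $y(t)=\sup_{s\le t}[-x(s)]^+$ and $z=x+y$. By \eqref{eq:idea}, lowering the input to $x(t)-\eps t$ raises the regulator by $\eps b^\eps$, where
\[
b^\eps(t)=\sup_{s\le t}\,[\,s-z(s)/\eps\,]^+ .
\]
As $\eps\downarrow0$, times with $z(s)>0$ are penalized more and more heavily. Thus $b^\eps(t)$ decreases to the last zero $g(t)$ of $z$ in $[0,t]$, taken to be $0$ if there is none. The derivative of $z$ is therefore $t-g(t)$.

If the zero set of $z$ has Lebesgue measure zero, then so does the range of $g$, and $g$ can move only by jumping. In higher dimensions the supremum is replaced by the oblique regulator map, and $g$ by a series of compositions of last-zero functions.

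\section{Oblique reflection maps and their monotonicity}\label{sec:prelim}

Call $R=E-P$ a \emph{reflection matrix} if $P$ is nonnegative, has zero diagonal and has spectral radius below one. Then $P^n\to0$. Moreover, $R$ and each of its principal submatrices has a nonnegative inverse, given by a geometric series.

\begin{definition}[Oblique reflection map]\label{def:orm}
Let $R$ be a reflection matrix and let $x$ be a continuous $\R^J$-valued path with $x(0)\ge0$. By Theorem~1 of Harrison and Reiman (1981), exactly one pair $(z,y)$ of continuous paths satisfies
\begin{enumerate}
\item[(1)] $z=x+Ry\ge0$;
\item[(2)] $y(0)=0$, $y$ is nondecreasing, and $\int z\,dy=0$.
\end{enumerate}
We denote these paths by $z=\Gamma(x)$ and $y=\Phi(x)$.
\end{definition}

The pair $(z_i,y_i)$ solves the one-dimensional problem with input $x_i-(Py)_i$. Skorohod's formula [Karatzas and Shreve (1991), Lemma~3.6.14] therefore gives
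\begin{equation}\label{eq:sk}
y_i(t)=\sup_{s\le t}\,\bigl[(Py)_i(s)-x_i(s)\bigr]^+ .
\end{equation}
We need the following standard consequence.

\begin{lemma}\label{lem:mono}
If $x\le\bar x$, then $\Phi(\bar x)\le\Phi(x)$.
\end{lemma}

\begin{proof}
Write $y=\Phi(x)$ and $\bar y=\Phi(\bar x)$. Fix $t$ and put $v_i=\sup_{s\le t}[\bar y_i(s)-y_i(s)]\ge0$. On $[0,t]$ we have $P\bar y-\bar x\le Py-x+Pv$, so \eqref{eq:sk} gives $v\le Pv$. Hence $v\le P^nv\to0$.
\end{proof}

\section{Main results}\label{sec:main}

We now state the two theorems. From here on, $R=E-P$ and $\tR=E-\tP$ are fixed reflection matrices.

\subsection{The augmented problem and the derivative}

\begin{definition}[Augmented Skorohod problem]\label{def:asp}
Let $x$ be as in Definition~\ref{def:orm}, and let $\chi$ be a continuous nondecreasing $\M_+$-valued path. A quadruple $(z,y,a,b)$ solves the augmented Skorohod problem for $(x,\chi)$, associated with $(R,\tR)$, if $z=\Gamma(x)$, $y=\Phi(x)$, and $a,b$ are right-continuous $\M_+$-valued paths with left limits such that
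\begin{enumerate}
\item[(3)] $a=\chi-\tR b$;
\item[(4)] $b(0)=0$, $b$ is nondecreasing, and $\int z\,db^j=0$ for every $j$;
\item[(5)] $a_i(t)=0$ whenever $z_i(t)=0$.
\end{enumerate}
\end{definition}

Since $a(0)=\chi(0)$, a solution can exist only if $\chi_i(0)=0$ whenever $x_i(0)=0$. We then call $(x,\chi)$ \emph{compatible}. In this case $x(0)-\eps\chi^j(0)\ge0$ for all small $\eps>0$.

\begin{theorem}\label{thm:asp}
For compatible $(x,\chi)$, the augmented Skorohod problem has exactly one solution $(z,y,a,b)$. If $\tR=R$, then for all $j$ and $t$,
\begin{equation}\label{eq:deriv}
a^j(t)=\lim_{\eps\downarrow0}\frac{\Gamma(x)(t)-\Gamma(x-\eps\chi^j)(t)}{\eps},
\qquad
b^j(t)=\lim_{\eps\downarrow0}\frac{\Phi(x-\eps\chi^j)(t)-\Phi(x)(t)}{\eps}.
\end{equation}
\end{theorem}

The choice $\chi(t)=tE$ gives Theorem~2 of DG. The existence of the limits is part of the conclusion.

\subsection{The stationary law of a diffusion and its derivative}

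The setting is that of DG. Let $W$ be a standard $d$-dimensional Brownian motion with respect to a filtration satisfying the usual conditions. Let $\theta$ and $\sigma$ be Lipschitz functions on $\R^J_+$, with values in $\R^J$ and in the $J\times d$ matrices, and put $\Sigma=\sigma\sigma'$. The constrained diffusion $Z$ is the adapted solution of
\begin{equation}\label{eq:sder}
Z=\Gamma(X),\qquad X(t)=Z(0)+\int_0^t\theta(Z(s))\,ds+\int_0^t\sigma(Z(s))\,dW(s).
\end{equation}
As in DG, we assume throughout that
\begin{equation}\label{eq:null}
\{t:Z(t)\in\partial\R^J_+\}\text{ has Lebesgue measure zero almost surely.}
\end{equation}
Given a compatible initial state $(Z(0),A(0))$, measurable at time zero, let $(Z,Y,A,B)$ solve the augmented problem with inputs $X$ and $\chi(t)=A(0)+tE$. A probability measure $\pi$ is \emph{stationary} if $(Z(t),A(t))$ has law $\pi$ for every $t$ when $(Z(0),A(0))$ has law $\pi$.

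Define
\[
Tf=\frac12\sum_{i,k}\Sigma_i^k(z)\frac{\partial^2f}{\partial z_i\,\partial z_k}
+\sum_i\theta_i(z)\frac{\partial f}{\partial z_i}+\sum_i\frac{\partial f}{\partial a_i^i},
\qquad
Q_I(a)=a-\tR^I(\tR_I^I)^{-1}a_I ,
\]
with $Q_\varnothing(a)=a$. The linear map $Q_I$ sends $\M_+$ into itself. Indeed, the rows of $Q_I(a)$ in $I$ vanish, and the remaining rows are $a_{I^c}+\tP^I_{I^c}(\tR_I^I)^{-1}a_I$.

\begin{theorem}[Basic adjoint relationship]\label{thm:bar}
Let $\pi$ be a stationary distribution of $(Z,A)$ with $\int(\|z\|_2^2+\|a\|_1)\,d\pi<\infty$. There are finite Borel measures $\nu_i$ on $F_i\cap F_i^a$ and, for nonempty $I\subseteq\{1,\ldots,J\}$, $\sigma$-finite Borel measures $u_I$ on $(0,\infty)^{|I^c|}\times\M_+$, such that for all $f\in C_b^2$,
\begin{equation}\label{eq:bar}
\int Tf\,d\pi+\sum_{i=1}^J\int(R'\nabla_zf)_i\,d\nu_i
+\sum_{I\ne\varnothing}\int\bigl[f(z|_{I^c},Q_I(a))-f(z|_{I^c},a)\bigr]\,du_I(z_{I^c},a)=0 .
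\end{equation}
All the integrals converge absolutely. Moreover, $u_I$ is carried by $\{a_I\neq0\}$, and
\begin{equation}\label{eq:moment}
\sum_{I\ne\varnothing}\int\|a_I\|_1\,du_I\le\|\tR^{-1}\|_1 .
\end{equation}
\end{theorem}

This is Theorem~3 of DG, with the correction described in the introduction and without their assumption that $\pi$ is unique. By \eqref{eq:moment}, $u_I$ is finite on $\{\|a_I\|_1\ge\delta\}$ for every $\delta>0$.

DG also give a form of the relationship with no jump terms, their Corollary~1. Let $\Pi_Sz=z|_{S^c}$ and, for $I\subseteq\{1,\ldots,J\}$, put
\[
(O_If)(z,a)=\sum_{S\subseteq I^c}(-1)^{|S|}f(\Pi_{S\cup I}z,Q_I(a)),\qquad O=\sum_IO_I .
\]

\begin{corollary}\label{cor:bar}
In the setting of Theorem~\ref{thm:bar}, let $f\in C_b^2$, and let $\varphi$ be $Of$ or any one of the functions $O_If$. Then
\[
\int T\varphi\,d\pi+\sum_{i=1}^J\int(R'\nabla_z\varphi)_i\,d\nu_i=0 .
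\]
\end{corollary}

\section{Structure of the derivative and proof of Theorem~\ref{thm:asp}}\label{sec:proof1}

This section is deterministic. We construct a solution as a monotone limit, show that every solution is given by one series, and then describe the jumps.

Fix compatible $(x,\chi)$, and let $z=\Gamma(x)$ and $y=\Phi(x)$. Conditions (3)--(5) do not couple different columns. In Sections~\ref{sec:limit} and~\ref{sec:series} we therefore fix $j$ and write $\chi,a,b$ for the vectors $\chi^j,a^j,b^j$.

\subsection{A monotone limit}\label{sec:limit}

Let $\widetilde\Gamma$ and $\widetilde\Phi$ be the maps of Definition~\ref{def:orm} for the matrix $\tR$. Choose $\eps_0>0$ with $\eps_0\chi(0)\le z(0)$. For $0<\eps\le\eps_0$, set
\begin{equation}\label{eq:beps}
b^\eps=\widetilde\Phi(z/\eps-\chi),\qquad a^\eps=\chi-\tR b^\eps,
\qquad\text{so that}\qquad \widetilde\Gamma(z/\eps-\chi)=z/\eps-a^\eps .
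\end{equation}

\begin{lemma}\label{lem:limit}
We have
\begin{equation}\label{eq:sandwich}
0\le a^\eps\le z/\eps .
\end{equation}
As $\eps\downarrow0$, the pair $(a^\eps,b^\eps)$ converges pointwise to a pair $(a,b)$ that meets all the requirements of Definition~\ref{def:asp}.
\end{lemma}

\begin{proof}
The upper bound in \eqref{eq:sandwich} holds because $\widetilde\Gamma$ is nonnegative. For the lower bound, note that $h=\chi+\tP b^\eps$ is nonnegative and nondecreasing. By \eqref{eq:sk},
\[
b_i^\eps(t)=\sup_{s\le t}\,[h_i(s)-z_i(s)/\eps]^+\le h_i(t),
\]
and so $a^\eps=h-b^\eps\ge0$.

Since $z\ge0$, Lemma~\ref{lem:mono} shows that $b^\eps$ decreases as $\eps\downarrow0$. The limit $b$ is nondecreasing and vanishes at $0$. It is right-continuous, because $b(t+)\le b^\eps(t+)=b^\eps(t)$ for every $\eps$. Consequently $a^\eps$ converges to $a=\chi-\tR b$, which is right-continuous with left limits. The bounds \eqref{eq:sandwich} give both $a\ge0$ and (5).

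It remains to show that $db_i$ does not charge $\{z_i>0\}$. Suppose that $z_i>0$ on $[s,t]$. The bound $a^\eps\le\chi+\tP b^{\eps_0}$ is uniform in $\eps$, so $z_i/\eps-a_i^\eps>0$ on $[s,t]$ for small $\eps$. Then $b_i^\eps(t)=b_i^\eps(s)$ by \eqref{eq:beps} and (2), and hence $b_i(t)=b_i(s)$. Countably many such intervals $(s,t]$ cover the open set $\{r>0:z_i(r)>0\}$.
\end{proof}

\subsection{A series in last zeros}\label{sec:series}

If $z_i$ has a zero in $[0,t]$, let $g_i(t)$ be the last one. For a scalar path $h$, define
\[
(G_ih)(t)=\begin{cases}h(g_i(t))&\text{if $z_i$ has a zero in $[0,t]$,}\\ 0&\text{otherwise.}\end{cases}
\]
For a vector path $h$, put $(Gh)_i=G_ih_i$. These operators are linear. If $h$ is nonnegative, nondecreasing and right-continuous, then so is $G_ih$, and $G_ih\le h$. To check right-continuity at $t$, note that $G_ih$ is constant near $t$ if $z_i(t)>0$, while $h(t)=G_ih(t)\le G_ih(s)\le h(s)$ for $s\ge t$ if $z_i(t)=0$.

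\begin{lemma}\label{lem:series}
Every solution of the augmented problem satisfies, pointwise,
\begin{equation}\label{eq:series}
b=\sum_{n\ge0}(G\tP)^nG\chi .
\end{equation}
\end{lemma}

\begin{proof}
If $z_i$ has no zero in $[0,t]$, then $b_i(t)=0$ by (4). Otherwise $b_i(t)=b_i(g_i(t))$ by (4), and at time $g_i(t)$ we have $b_i=\chi_i+(\tP b)_i$ by (3) and (5). Thus $b=G\chi+G\tP b$. After $n$ iterations of this equation the remainder is $(G\tP)^nb$, and $0\le(G\tP)^nb\le\tP^nb\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asp}]
Existence is Lemma~\ref{lem:limit}, and uniqueness follows from Lemma~\ref{lem:series}. Now let $\tR=R$, and put $\hat z=z-\eps a^\eps$ and $\hat y=y+\eps b^\eps$. Then $\hat z=x-\eps\chi+R\hat y$, and $\hat y$ is continuous and nondecreasing with $\hat y(0)=0$. By \eqref{eq:sandwich} we have $0\le\hat z\le z$, so $\int\hat z\,dy=0$. By \eqref{eq:beps} we have $\hat z=\eps\Gamma(z/\eps-\chi)$, so $\int\hat z\,db^\eps=0$.

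The uniqueness in Definition~\ref{def:orm} now gives $\hat z=\Gamma(x-\eps\chi)$ and $\hat y=\Phi(x-\eps\chi)$. The quotients in \eqref{eq:deriv} are therefore $a^\eps$ and $b^\eps$, and Lemma~\ref{lem:limit} applies.
\end{proof}

\subsection{The jumps}

We return to matrix notation. The next lemma describes the evolution of $a$ in the form needed for It\^o's formula.

\begin{lemma}\label{lem:jumps}
Let $(z,y,a,b)$ solve the augmented problem.
\begin{enumerate}
\item[(i)] For $t>0$ and $I=I(z(t))$, we have $a(t)=Q_I(a(t-))$ and $\|a_I(t-)\|_1\le\|\Delta b(t)\|_1$.
\item[(ii)] Suppose that $\chi(t)=\chi(0)+tE$ and that $\{t:z(t)\in\partial\R_+^J\}$ is Lebesgue-null. Then
\[
a(t)=a(0)+tE+\sum_{0<s\le t}\Delta a(s),
\]
and the sum converges absolutely.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (4), the rows of $\Delta b(t)$ outside $I$ vanish, so $a(t)=a(t-)-\tR^I\Delta b_I(t)$. By (5), the rows in $I$ of this identity read $a_I(t-)=\tR_I^I\Delta b_I(t)$. Solving for $\Delta b_I(t)$ gives the first claim. The second follows from $0\le a_I(t-)=\tR_I^I\Delta b_I(t)\le\Delta b_I(t)$.

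(ii) By (3), it suffices to show that each measure $db_i^j$ is purely atomic. By \eqref{eq:series}, $b_i^j$ is a countable sum of nonnegative multiples of functions
\[
h=G_{i_0}G_{i_1}\cdots G_{i_n}\chi_{i_n}^j .
\]
Each such $h$ is nondecreasing and right-continuous. Its range lies in $\{0\}\cup\chi_{i_n}^j(\{z_{i_n}=0\})$, which is Lebesgue-null because $\chi_{i_n}^j$ is affine. The interval $[h(0),h(t)]$ is covered by this range and the gaps $[h(s-),h(s))$, $0<s\le t$. Hence $h(t)-h(0)=\sum_{0<s\le t}\Delta h(s)$, so $dh$ is purely atomic. A countable sum of purely atomic measures is purely atomic.
\end{proof}

\section{It\^o's formula and proof of Theorem~\ref{thm:bar}}\label{sec:proof2}

We now start $(Z,A)$ from $\pi$, apply It\^o's formula on $[0,1]$ and take expectations.

\begin{proof}[Proof of Theorem~\ref{thm:bar}]
\emph{The measures.} Stationarity, the moment assumption and the linear growth of $\theta$ and $\sigma$ make $Z(1)$, $X(1)$, $A(0)$ and $A(1)$ integrable. Since
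\[
Y(1)=R^{-1}\bigl(Z(1)-X(1)\bigr),\qquad B(1)=\tR^{-1}\bigl(E+A(0)-A(1)\bigr),
\]
the vector $Y(1)$ is integrable and $\Ex B(1)=\tR^{-1}$. Let $S_I$ be the countable set of times $s\in(0,1]$ at which $\Delta A(s)\ne0$ and $I(Z(s))=I$. For Borel functions $h\ge0$, define
\[
\int h\,d\nu_i=\Ex\int_0^1h(Z(s),A(s))\,dY_i(s),\qquad
\int h\,du_I=\Ex\sum_{s\in S_I}h(Z_{I^c}(s),A(s-)).
\]
The measure $\nu_i$ is finite, and it is carried by $F_i\cap F_i^a$ by (2) and (5). By Lemma~\ref{lem:jumps}(i), the set $S_\varnothing$ is empty, $u_I$ is carried by $\{a_I\ne0\}$, and
\[
\sum_{I\neq\varnothing}\int\|a_I\|_1\,du_I\le\Ex\sum_{0<s\le1}\|\Delta B(s)\|_1\le\Ex\|B(1)\|_1=\|\tR^{-1}\|_1 .
\]
This proves \eqref{eq:moment}, and with it the $\sigma$-finiteness of $u_I$.

\emph{The identity.} The process $A$ has finite variation. It is adapted, because \eqref{eq:series} expresses $B(t)$ measurably in terms of $A(0)$ and the path of $Z$ on $[0,t]$. So $(Z,A)$ is a semimartingale. Extend $f\in C_b^2$ to a $C^2$ function on $\R^J\times\M$, and apply It\^o's formula [Jacod and Shiryaev (2003), Theorem~I.4.57]. By \eqref{eq:null} and Lemma~\ref{lem:jumps}(ii), the measure $dA$ is $E\,ds$ plus atoms. The atoms cancel the first-order terms in It\^o's jump sum, and we are left with
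\begin{align*}
f(Z(1),A(1))-f(Z(0),A(0))
&=M+\int_0^1Tf(Z(s),A(s))\,ds+\sum_i\int_0^1(R'\nabla_zf)_i(Z(s),A(s))\,dY_i(s)\\
&\quad+\sum_{I\neq\varnothing}\ \sum_{s\in S_I}\bigl[f(Z(s),Q_I(A(s-)))-f(Z(s),A(s-))\bigr],
\end{align*}
where $M=\int_0^1\nabla_zf(Z(s),A(s-))'\sigma(Z(s))\,dW(s)$. We have used Lemma~\ref{lem:jumps}(i) in the last sum. We have also replaced $A(s-)$ by $A(s)$ under the atomless measures $ds$ and $dY_i$.

Since $f$ has bounded derivatives, there is a constant $C$ such that
\begin{gather*}
|f|\le C(1+\|z\|_2+\|a\|_1),\qquad \|R'\nabla_zf\|_2\le C,\\
|Tf|+\|\sigma'\nabla_zf\|_2^2\le C(1+\|z\|_2^2),\qquad
|f(z,Q_I(a))-f(z,a)|\le C\|a_I\|_1 .
\end{gather*}
Hence every term above is integrable, $\Ex M=0$, and the integrals in \eqref{eq:bar} converge absolutely. By stationarity, the left-hand side has mean zero and the $ds$-integral has mean $\int Tf\,d\pi$. By the definitions of $\nu_i$ and $u_I$, the means of the last two sums are the last two sums in \eqref{eq:bar}.
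\end{proof}

The corollary follows from the cancellation found by DG.

\begin{proof}[Proof of Corollary~\ref{cor:bar}]
By linearity we may take $\varphi=O_If$, which belongs to $C_b^2$. In view of \eqref{eq:bar}, it suffices to show that $\varphi(z,Q_K(a))=\varphi(z,a)$ whenever $z_K=0$. If some $k\in K$ lies outside $I$, then the terms of $O_If$ indexed by $S$ and $S\cup\{k\}$ cancel for each $S\not\ni k$, so $\varphi(z,\cdot)=0$. If $K\subseteq I$, then the columns of $a-Q_K(a)$ are linear combinations of the columns of $\tR^I$. The map $Q_I$ annihilates these, so $Q_I(Q_K(a))=Q_I(a)$.
\end{proof}

\appendix
\section{Two examples}

The examples show that Theorem~\ref{thm:bar} fails if the $u_I$ are required to be finite, or if \eqref{eq:null} is dropped. In both of them $J=d=1$, $R=\tR=1$ and $\theta=-1$. The measure $\nu_1$ is then a point mass at $(0,0)$, of size $c$ say. With $u=u_{\{1\}}$, the relationship \eqref{eq:bar} reads
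\begin{equation}\label{eq:bar1}
\int Tf\,d\pi+c\,\frac{\partial f}{\partial z}(0,0)+\int[f(0,0)-f(0,a)]\,u(da)=0 .
\end{equation}

\begin{example}[The jump measure cannot be finite]\label{ex:finite}
Take $\sigma=1$, so that $Z$ is a reflected Brownian motion and \eqref{eq:null} holds. Once $Z$ has hit zero, $A(t)$ is the time elapsed since its last zero. Reverse time at $t$. We see that, from any initial state, the law of $(Z(t),A(t))$ converges in total variation to the joint law of the overall maximum of $s\mapsto W(s)-s$ and the time at which it is attained. This limit is therefore the unique stationary distribution, and it has moments of all orders. So all the hypotheses of Theorem~3 of DG hold.

Suppose that \eqref{eq:bar1} holds for some $c$ and some finite $u$. As in Appendix~A of DG, take $f=e^{-\alpha z-\eta a}$ with $\alpha>0$ and $\eta=\alpha+\alpha^2/2$, so that $Tf=0$. Then
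\[
\int(1-e^{-\eta a})\,u(da)=c\alpha .
\]
The left-hand side stays bounded as $\alpha\to\infty$. Hence $c=0$, and $u$ is carried by $\{0\}$. Now $f=e^{-a}$ in \eqref{eq:bar1} gives $\int e^{-a}\,d\pi=0$, which is impossible.
\end{example}

\begin{example}[The assumption on boundary time is needed]\label{ex:sticky}
Take $\sigma=0$. Then $(Z,A)$ is absorbed at $(0,0)$, so \eqref{eq:null} fails and the unique stationary distribution is the point mass at $(0,0)$. Suppose that \eqref{eq:bar1} holds for some nonnegative measure $u$. The choice $f=(1-e^{-a})^2$ shows that $u$ is carried by $\{0\}$. The choice $f=1-e^{-a}$ then gives $1=0$.
\end{example}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Banerjee, S. and Brown, B. (2020). Dimension-free local convergence and perturbations for reflected Brownian motions. arXiv:2009.12937.
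\item Dieker, A. B. and Gao, X. (2014). Sensitivity analysis for diffusion processes constrained to an orthant. \emph{Ann. Appl. Probab.} \textbf{24} 1918--1945. arXiv:1107.2871.
\item Harrison, J. M. and Reiman, M. I. (1981). Reflected Brownian motion on an orthant. \emph{Ann. Probab.} \textbf{9} 302--308.
\item Harrison, J. M. and Williams, R. J. (1987). Brownian models of open queueing networks with homogeneous customer populations. \emph{Stochastics} \textbf{22} 77--115.
\item Jacod, J. and Shiryaev, A. N. (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, Berlin.
\item Karatzas, I. and Shreve, S. E. (1991). \emph{Brownian Motion and Stochastic Calculus}, 2nd ed. Springer, New York.
\item Kella, O. and Ramasubramanian, S. (2012). Asymptotic irrelevance of initial conditions for Skorohod reflection mapping on the nonnegative orthant. \emph{Math. Oper. Res.} \textbf{37} 301--312. arXiv:1111.7106.
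\item Kella, O. and Whitt, W. (1996). Stability and structural properties of stochastic storage networks. \emph{J. Appl. Probab.} \textbf{33} 1169--1180.
\item Lipshutz, D. and Ramanan, K. (2018). On directional derivatives of Skorokhod maps in convex polyhedral domains. \emph{Ann. Appl. Probab.} \textbf{28} 688--750.
\item Lipshutz, D. and Ramanan, K. (2019). Pathwise differentiability of reflected diffusions in convex polyhedral domains. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{55} 1439--1476.
\item Mandelbaum, A. and Massey, W. A. (1995). Strong approximations for time-dependent queues. \emph{Math. Oper. Res.} \textbf{20} 33--64.
\item Mandelbaum, A. and Ramanan, K. (2010). Directional derivatives of oblique reflection maps. \emph{Math. Oper. Res.} \textbf{35} 527--558.
\end{list}

\end{document}
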